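\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dch}{\mathrm{dch}}
\newcommand{\zetam}{\zeta^{\mathfrak m}}
\newcommand{\Imot}{I^{\mathfrak m}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}

\begin{document}
\title{Powers of $2$ in the Hoffman basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the coefficients of a motivic multiple zeta value $\zetam(k_1,\ldots,k_d)$ in the Hoffman basis are divisible by an explicit power of $2$. If all $k_i\geq 2$, the exponent is at least $\sum_i (k_i-2-\lfloor\log_2(k_i-1)\rfloor)$, and the contribution of no entry can be increased. We determine the exact power of $2$ common to all coefficients in given weight and bounded depth, and we place the Hoffman basis in a larger family of bases.
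\end{abstract}
\maketitle

\section{Introduction}

An \emph{index} is a tuple $\bk=(k_1,\ldots,k_d)$ of positive integers with $k_d\geq 2$. It has weight $|\bk|=k_1+\cdots+k_d$ and depth $d(\bk)=d$. It determines a multiple zeta value
$$\zeta(\bk)=\sum_{0<n_1<\cdots<n_d} n_1^{-k_1}\cdots n_d^{-k_d}$$
and a motivic multiple zeta value $\zetam(\bk)$. Let $\Ho$ be the $\Q$-algebra spanned by the latter. A \emph{Hoffman index} $\bh$ has all its entries in $\{2,3\}$, and its \emph{level} $\ell(\bh)$ is the number of entries $3$. Brown \cite[Theorem 1.1]{Br} showed that the $\zetam(\bh)$ form a basis of $\Ho$, which settled the spanning part of a conjecture of Hoffman \cite{Ho}. Thus there are unique rational numbers $c(\bk,\bh)$ such that
\begin{equation}\label{expansion}
\zetam(\bk)=\sum_{|\bh|=|\bk|} c(\bk,\bh)\,\zetam(\bh)\ .
\end{equation}
The same identity then holds between the real numbers $\zeta(\bk)$ and $\zeta(\bh)$.

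Let $v$ denote the $2$-adic valuation. Hirose \cite{Hi} recently refined Brown's theorem by proving that $v(c(\bk,\bh))\geq 0$, as he and Sato had conjectured (see \cite[Problem 1.4]{HMSW}). Examples such as
\begin{equation}\label{zeta7}
\zetam(7)=\tfrac{352}{151}\,\zetam(2,2,3)+\tfrac{672}{151}\,\zetam(2,3,2)+\tfrac{528}{151}\,\zetam(3,2,2)\ ,
\end{equation}
in which every numerator is a multiple of $16$, suggest that much more is true.

For a real number $0\leq\theta\leq 1$, set
$$\varphi_\theta(1)=0\ ,\qquad \varphi_\theta(a)=a-1-\lfloor\log_2 a\rfloor+\theta\quad\text{for } a\geq 2\ .$$
A \emph{subdivision} of an index $\bk$ is a way of writing each non-zero number $k_i-1$ as a sum of positive integers, using at most $d(\bk)$ summands altogether. Let $\Phi_\theta(\bk)\geq 0$ be the minimum, over all subdivisions, of the sum of the values of $\varphi_\theta$ on the summands. If $\bk$ has no entry $1$, then only the trivial subdivision exists, and $\Phi_\theta(\bk)=\sum_i\varphi_\theta(k_i-1)$.

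\begin{thm}\label{main}
Let $\bk$ be an index and $\bh$ a Hoffman index of the same weight. Then for all $0\leq\theta\leq1$,
$$v\big(c(\bk,\bh)\big)\ \geq\ \Phi_\theta(\bk)-\theta\,\ell(\bh)\ .$$
\end{thm}

The case $\theta=0$ contains Hirose's inequality, which is not used in the proof.

\begin{cor}\label{maincor}
$(1)$ If all the entries of $\bk$ are at least $2$, and $s$ of them are at least $3$, then
$$v\big(c(\bk,\bh)\big)\ \geq\ \sum_i\big(k_i-2-\lfloor\log_2(k_i-1)\rfloor\big)+\max\big(0,\,s-\ell(\bh)\big)\ .$$

$(2)$ For every $\bk$ we have $v(c(\bk,\bh))\geq\max\big(0,\,d(\bh)-d(\bk)\big)$.
\end{cor}

The next theorem gives exact values. For $\xi\in\Ho$, let $v(\xi)$ be the least valuation of a coefficient of $\xi$ in the Hoffman basis. Write $k^{\{n\}}$ for $n$ copies of $k$, and put
$$\nu(m)=m-2-v(m-1)\ ,\qquad \mu(N,d)=\min\big(\nu(m_1)+\cdots+\nu(m_s)\big)\ .$$
The minimum is over all decompositions $N=m_1+\cdots+m_s$ with $s\leq d$ and $m_i\geq2$.

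\begin{thm}\label{sharp}
$(1)$ Let $N\geq2$ and $d\geq1$. The minimum of $v(\zetam(\bk))$, over all indices of weight $N$ and depth at most $d$, is equal to $\mu(N,d)$.

$(2)$ Let $k\geq2$, and write $k-1=2^j+n$ with $0\leq n<2^j$. Then
$$v\big(\zetam(2^{\{n\}},k)\big)=k-2-\lfloor\log_2(k-1)\rfloor\ .$$
\end{thm}

Since $\mu(N,d)\geq N-d(2+\log_2N)$, the coefficients in a fixed depth are divisible by $2^{N-O(\log N)}$. Part $(2)$ shows that the contribution of an entry $k$ to the sum in corollary \ref{maincor} $(1)$ cannot be increased for any $k$.

The method also enlarges Brown's theorem over $\Q$. Every Hoffman index can be written uniquely as
$$\bh=(2^{\{t_0\}},\,3,2^{\{t_1-1\}},\,\ldots,\,3,2^{\{t_\ell-1\}})\ ,\qquad t_0\geq0,\quad t_1,\ldots,t_\ell\geq1\ .$$
For each $\bh$ and each $1\leq i\leq\ell$, choose any power of two $p_i\geq1$ dividing $t_i$, and set
\begin{equation}\label{flat}
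\bh^\flat=(2^{\{t_0\}},\,2p_1+1,2^{\{t_1-p_1\}},\,\ldots,\,2p_\ell+1,2^{\{t_\ell-p_\ell\}})\ .
\end{equation}

\begin{thm}\label{bases}
For every such system of choices, the elements $2^{-\Phi_0(\bh^\flat)}\zetam(\bh^\flat)$ are a basis of the $\Z_{(2)}$-module spanned by all motivic multiple zeta values.
\end{thm}

Taking all $p_i=1$ gives the Hoffman basis. Taking all $p_i$ maximal shows that the $\zetam(\bk)$ with entries in $\{3,5,9,17,\ldots\}$ are linearly independent, and that they satisfy $v(\zetam(\bk))=\Phi_0(\bk)$.

\subsection{Outline}
We use two elements of $\mathrm{Gal}(\overline\Q/\Q)$: complex conjugation, and an element $\gamma$ whose $2$-adic cyclotomic character is $5$. They act on the $2$-adic paths from $0$ to $1$ in $\Pro^1\backslash\{0,1,\infty\}$, and complex conjugation splits $\gamma$ into an even and an odd part. We let these two parts correspond to the letters $2$ and $3$. Applying them to the straight path yields a linear form $\Xi_{\bh}$ on the weight $|\bh|$ part of $\Ho$, for every Hoffman index $\bh$.

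The forms $\Xi_{\bh}$ can be expressed integrally in terms of the operators
$$\Theta_m=2^{m-2}(m-2)!\,\gamma_m\ ,$$
where $\gamma_m$ is the component of $\gamma$ of degree $m$. The factorial absorbs almost all of the denominators of $\gamma_m$, and the power of $2$ which remains is the source of the divisibility. To leading $2$-adic order, and on a suitable set of indices, $\Theta_m$ simply appends an entry $m$. Hence the matrix of the $\Xi_{\bh}$ against the Hoffman basis is invertible over $\Z_2$, and the estimates pass to the numbers $c(\bk,\bh)$.

The plan of proving invertibility to leading $2$-adic order is Brown's. The case $d=1$ of theorem \ref{sharp} $(1)$ can be read off from the level one matrices of \cite{Br} and \cite{Za}. The device of raising the degree by subtracting eigenvalues of $\gamma$ is adapted from the construction of integral Galois elements by Ihara \cite{I2} and Sharifi \cite{Sh}. Hirose and Sato \cite{HS} proved a $2$-integrality theorem for Euler sums, and Machide \cite{Ma} studied the depth filtration modulo $2$ by computer.

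\section{Motivic multiple zeta values and the Galois action}

\subsection{Preliminaries}
Equip $\Pro^1\backslash\{0,1,\infty\}$ with its usual tangential base points at $0$ and $1$, and let $\dch$ be the straight path between them. Paths are composed from left to right. Let $x$ be the small loop around $0$, and let $y$ be the conjugate by $\dch$ of the small loop around $1$. We orient them so that $\int_x dt/t=\int_y dt/(1-t)=2\pi i$. The pro-$2$ fundamental group $\Pi$ is free on $x$ and $y$.

Let $M=\Q_2\langle\langle e_0,e_1\rangle\rangle$, and write $S[w]$ for the coefficient of a word $w$ in $S\in M$. Map $\Pi$ to $M^\times$ by $x\mapsto\exp(e_0)$ and $y\mapsto\exp(e_1)$. Let $\chi$ be the $2$-adic cyclotomic character. The following facts are standard \cite{De,I1}. An element $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ acts by
$$\sigma(x)=x^{\chi(\sigma)}\ ,\qquad \sigma(y)=f_\sigma\,y^{\chi(\sigma)}f_\sigma^{-1}\ ,\qquad \sigma(\dch)=f_\sigma\,\dch\ ,$$
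where $f_\sigma$ lies in the closed commutator subgroup of $\Pi$ and satisfies
\begin{equation}\label{24}
f_\sigma[e_0e_1]=\pm\big(\chi(\sigma)^2-1\big)/24\ .
\end{equation}
Complex conjugation $\iota$ has $\chi(\iota)=-1$ and $f_\iota=1$.

Identify the path $g\cdot\dch$ with the image of $g$ in $M$. Then $M$ is the completed linear span of the paths from $0$ to $1$, and $\dch$ becomes $1$. The Galois action on $M$ is linear, and is given by
\begin{equation}\label{action}
\sigma(S)=S\big(\chi e_0,\ \chi f_\sigma e_1f_\sigma^{-1}\big)\,f_\sigma=f_\sigma\,S\big(\chi f_\sigma^{-1}e_0f_\sigma,\ \chi e_1\big)\ ,\qquad \chi=\chi(\sigma)\ .
\end{equation}
In particular, $\iota$ acts by $(-1)^n$ in degree $n$.

We identify an index $\bk$ with the word $e_1e_0^{k_1-1}\cdots e_1e_0^{k_d-1}$. These words, together with the empty word, are called \emph{admissible}. We put $\Phi_\theta=0$ on the empty word. The depth of any word is its number of letters $e_1$.

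\subsection{Linear forms on $\Ho$}
The span of the words of length at most $N$ is the de Rham realization of a mixed Tate motive $O$ over $\Z$. Its $2$-adic realization is dual to the quotient of $M$ by the terms of degree greater than $N$, and its weight filtration is the filtration by length \cite[\S\S4--5]{DG}. By definition \cite[\S2.2]{Br}, the relations between motivic multiple zeta values lie in a graded space $J$ of linear combinations of words, which is stable under the motivic coaction and is killed by integration along $\dch$.

\begin{lem}\label{form}
Let $S\in M$ be a $\Q_2$-linear combination of the series $\sigma(1)$, for $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$. Suppose that $S$ has no terms of degree less than $N$. Then $\zetam(\bk)\mapsto S[\bk]$ is a well-defined linear map from the weight $N$ part of $\Ho$ to $\Q_2$.
\end{lem}

\begin{proof}
The part of $J$ of degree at most $N$ is graded and stable under the coaction. It is therefore the de Rham realization of a submotive $\mathcal J\subset O$. The path $\dch$ is a linear form on the Betti realization of $O$, and by the comparison isomorphism it vanishes on that of $\mathcal J$. Hence $\dch$ and all its Galois conjugates vanish on the $2$-adic realization of $\mathcal J$, and so does $S$.

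By hypothesis, $S$ factors through $\gr^W_{2N}O$, where it kills $\gr^W_{2N}\mathcal J$. An iterated integral of $N$ one-forms along $(g_1-1)\cdots(g_N-1)\dch$ is the product of their integrals along the loops $g_i$. So on $\gr^W_{2N}O$ the comparison isomorphism identifies the two bases of words, up to the common factor $(2\pi i)^N$. It follows that $w\mapsto S[w]$ kills the degree $N$ part of $J$.
\end{proof}

\section{Arithmetic of the coefficients of $f$}

Fix $\gamma\in\mathrm{Gal}(\overline\Q/\Q)$ with $\chi(\gamma)=5$, and let $f=f_\gamma$. For $m\geq2$, set
$$q_m=2^{m-2}(m-2)!\ .$$

\begin{lem}\label{coeff}
Let $g=f^{\pm1}$, and let $u$ be a word of length $m\geq1$ and depth $r$.
\begin{enumerate}
\item If $r=0$ or $r=m$, then $g[u]=0$.
\item If $m\geq2$ and $u=e_0^ie_1e_0^{m-1-i}$, then $v(q_m\,g[u])=\nu(m)+v\big(\binom{m-1}{i}\big)$.
\item If $2\leq r<m$, then $v(q_m\,g[u])\geq m-r-1$.
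\end{enumerate}
\end{lem}

\begin{proof}
Since $g$ lies in the commutator subgroup, it becomes $1$ on setting either $e_0$ or $e_1$ to zero. This gives $(1)$.

The element $g$ is a limit of products of elements $x^ty^{\pm1}x^{-t}$ with $t\in\Z$. The depth one part of such a factor is $\pm\exp(t\,\mathrm{ad}\,e_0)e_1$, and these parts add under multiplication. Thus the depth one part of $g$ is
$$\sum_{a\geq0}\frac{\lambda_a}{a!}\,(\mathrm{ad}\,e_0)^ae_1\ ,$$
where $\lambda_a\in\Z_2$ is a limit of sums $\sum\pm t^a$. For $a\geq1$ we have $\lambda_a\equiv\lambda_1\pmod2$, and $\lambda_1=\pm1$ by $(\ref{24})$. So in $(2)$, the number $q_m\,g[u]$ is a unit times $\frac{2^{m-2}}{m-1}\binom{m-1}{i}$, as required.

Consider the series whose coefficient on each word with $a$ letters $e_0$ and $b$ letters $e_1$ lies in $\frac1{a!\,b!}\Z_2$. They form a closed subring of $M$ which contains $\exp(\pm e_0)$ and $\exp(\pm e_1)$, and hence contains $g$. In case $(3)$ it follows that $q_m\,g[u]$ is a $\Z_2$-multiple of
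$$\frac{2^{m-2}}{r(r-1)}\binom{m-2}{r-2}\ .$$
We conclude because $v(r(r-1))\leq\log_2r\leq r-1$.
\end{proof}

For $1\leq i\leq m-1$, the identity $\binom{m-1}{i}=\frac{m-1}{i}\binom{m-2}{i-1}$ gives
\begin{equation}\label{binom}
\nu(m)+v\big(\tbinom{m-1}{i}\big)\ \geq\ m-2-v(i)\ \geq\ (m-1-i)+\varphi_0(i)\ .
\end{equation}

\section{Calculation of the operators $\Theta_m$}

\subsection{Insertions}
Write the action of $\gamma$ on $M$ as $\sum_{m\geq0}\gamma_m$, where $\gamma_m$ raises the degree by $m$. Then $\gamma_0$ is multiplication by $5^n$ in degree $n$, and $\gamma_1=0$ by lemma \ref{coeff} $(1)$.

\begin{defn}
For $m\geq2$, let $\Theta_m=q_m\gamma_m$. For a tuple $\bm=(m_1,\ldots,m_s)$ of integers $m_i\geq2$, let $\Theta_{\bm}=\Theta_{m_s}\cdots\Theta_{m_1}$.
\end{defn}

The two formulae in $(\ref{action})$ show that $\gamma$, and hence each $\Theta_m$, preserves $e_0M$ and $Me_1$. Therefore, for admissible $w'$,
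\begin{equation}\label{compose}
\Theta_m(S)[w']=\sum_{w\text{ admissible}}S[w]\;\Theta_m(w)[w']\ .
\end{equation}

A \emph{run} of a word is a maximal non-empty string of letters $e_0$. The lengths of the runs of an index are its non-zero numbers $k_i-1$. The \emph{slots} of an admissible word are its beginning and the two ends of each of its runs. By the second formula in $(\ref{action})$, $\gamma(w)$ is a power of $5$ times the series obtained by placing $f$ or $f^{-1}$ in every slot of $w$. Hence $\Theta_m(w)[w']$ is, up to a unit, a sum of terms
\begin{equation}\label{term}
\frac{q_m}{q_{m_1}\cdots q_{m_t}}\ \prod_{j=1}^tq_{m_j}\,f^{\pm1}[u_j]\ .
\end{equation}
There is one term for each way of obtaining $w'$ from $w$ by inserting words $u_1,\ldots,u_t$ in $t\geq1$ distinct slots. Here $u_j$ has length $m_j$ and contains both letters, and $m=m_1+\cdots+m_t$. The first factor of $(\ref{term})$ has valuation at least $2t-2$. If $w$ and $w'$ are admissible, the insertions can be made one at a time: the intermediate words are admissible, and the unused slots remain slots.

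Consider a single insertion of a word $u$ of length $m$ and depth $r$, where $1\leq r<m$. If the slot is the beginning of $w$ or the right end of a run, write
\begin{equation}\label{u}
u=e_0^{b_0}e_1e_0^{b_1}\cdots e_1e_0^{b_r}\ .
\end{equation}
If it is the left end of a run, write the reversal of $u$ in this form. For the slot at the beginning, $b_0=0$ because $w'$ is admissible. In all cases, the run adjacent to the slot (if any) is lengthened by $b_0$, and the non-zero numbers among $b_1,\ldots,b_r$ are the lengths of new runs.

Let $\epsilon(m)$ be $1$ for odd $m$ and $0$ for even $m$.

\begin{lem}\label{single}
Let $w,w'$ be admissible words which differ by a single insertion of $u$, as above. Then for $0\leq\theta\leq1$,
$$v(q_m\,f^{\pm1}[u])\geq\Phi_\theta(w')-\Phi_\theta(w)-\theta\,\epsilon(m)\qquad\text{and}\qquad v(q_m\,f^{\pm1}[u])\geq\mu(m,r)\ .$$
\end{lem}

\begin{proof}
We have $\varphi_\theta(a+1)\leq\varphi_\theta(a)+1$ for all $a\geq1$, and so $\varphi_\theta(a)\leq a-1$. Let $\Delta=\Phi_\theta(w')-\Phi_\theta(w)$, and take a minimizing subdivision of $w$. A subdivision of $w'$ is allowed $r$ further summands. If some $b_j$ with $j\geq1$ is non-zero, add $b_0$ to one summand of the lengthened run, and use one new summand for each new run. This gives
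\begin{equation}\label{caseA}
\Delta\leq b_0+\sum_{j\geq1,\ b_j\neq0}\varphi_\theta(b_j)\ .
\end{equation}
Otherwise $b_0=m-r$. We then use $b_0$ itself as a new summand, which gives
\begin{equation}\label{caseB}
\Delta\leq\varphi_\theta(m-r)\ .
\end{equation}
In both cases $\Delta\leq m-r-1$. By lemma \ref{coeff}, this proves the first inequality when $r\geq2$. It also proves it when $r=1$ and $m$ is even, since then $\nu(m)=m-2$.

Suppose that $r=1$ and $m$ is odd. Put $i=b_1$ in case $(\ref{caseA})$ and $i=m-1$ in case $(\ref{caseB})$. Then $\Delta\leq(m-1-i)+\varphi_0(i)+\theta$, and the first inequality follows from lemma \ref{coeff} $(2)$ and $(\ref{binom})$.

The second inequality is clear for $r=1$, as $\mu(m,1)=\nu(m)$. Let $r\geq2$. Note that $\nu(2)=\nu(3)=0$ and $0\leq\nu(n)\leq n-2$. If $m\geq2r$, the decomposition of $m$ into $r-1$ parts $2$ and one further part shows that $\mu(m,r)\leq m-2r$. If $m<2r$, then $m$ is a sum of at most $r$ numbers $2$ or $3$, and $\mu(m,r)=0$. Either way $\mu(m,r)\leq m-r-1$, and lemma \ref{coeff} $(3)$ applies.
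\end{proof}

\begin{prop}\label{bound}
For all admissible words $w,w'$, all $m\geq2$ and all $0\leq\theta\leq1$,
\begin{equation}\label{step}
v\big(\Theta_m(w)[w']\big)\geq\Phi_\theta(w')-\Phi_\theta(w)-\theta\,\epsilon(m)\ .
\end{equation}
If $\bm$ has exactly $\ell$ odd entries, then for every index $\bk$,
\begin{equation}\label{monomial}
v\big(\Theta_{\bm}(1)[\bk]\big)\geq\Phi_\theta(\bk)-\theta\ell\qquad\text{and}\qquad v\big(\Theta_{\bm}(1)[\bk]\big)\geq\mu\big(|\bk|,d(\bk)\big)\ .
\end{equation}
\end{prop}

\begin{proof}
By lemma \ref{single}, the term $(\ref{term})$ has valuation at least
$$2t-2+\Phi_\theta(w')-\Phi_\theta(w)-\theta\sum_j\epsilon(m_j)\ .$$
This gives $(\ref{step})$ for the terms with $t=1$. It does so for $t\geq2$ as well, because then $2t-2\geq t$. The first inequality in $(\ref{monomial})$ follows by induction using $(\ref{compose})$.

For the second, $(\ref{compose})$ and $(\ref{term})$ express $\Theta_{\bm}(1)[\bk]$ as a $\Z_2$-linear combination of products of numbers $q_{m_j}f^{\pm1}[u_j]$. In each product, the lengths of the $u_j$ add up to $|\bk|$ and their depths add up to $d(\bk)$. Now apply lemma \ref{single} and the evident inequality $\mu(N+N',d+d')\leq\mu(N,d)+\mu(N',d')$.
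\end{proof}

\subsection{The leading term}
Call an index \emph{special} if every $k_i-1$ is a power of two, $1$ included. Hoffman indices are special, and so are the indices $(\ref{flat})$.

\begin{prop}\label{leading}
Let $\theta=0$ and let $w'$ be a special index. Then equality holds in $(\ref{step})$ if and only if $w'=w\,e_1e_0^{m-1}$.
\end{prop}

\begin{proof}
Let $\Delta=\Phi_0(w')-\Phi_0(w)$. Every term $(\ref{term})$ has valuation at least $\Delta$. Since the residue field has two elements, we must decide when the number of terms of valuation exactly $\Delta$ is odd. Terms with $t\geq2$ have valuation greater than $\Delta$, so consider a single insertion, with the notation $(\ref{u})$.

The word $w'$ does not contain $e_1e_1$, and no slot of $w$ lies between two letters $e_1$. Therefore $w$ does not contain $e_1e_1$ either. As $w'$ also ends in $e_0$, all of $b_1,\ldots,b_r$ are non-zero. Both words have only the trivial subdivision, so
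$$\Delta=\delta+\sum_{j=1}^r\varphi_0(b_j)\ .$$
Here $\delta=0$ if $b_0=0$. Otherwise $\delta=\varphi_0(a+b_0)-\varphi_0(a)$, where $a$ is the original length of the lengthened run. In the latter case $a+b_0$ is a power of two, so $\delta\leq b_0-1$. There are three possibilities.
\begin{enumerate}
\item If $r\geq2$, then $\Delta\leq m-2r<m-r-1$. By lemma \ref{coeff} $(3)$, the term has valuation greater than $\Delta$.
\item If $r=1$ and $b_0\geq1$, then $\Delta<b_0+\varphi_0(b_1)$. By $(\ref{binom})$ with $i=b_1$, the term again has valuation greater than $\Delta$.
\item If $r=1$ and $b_0=0$, then the index $w'$ is obtained from $w$ by inserting an entry $m$. Thus $m-1$ is a power of two, and the term has valuation exactly $\nu(m)=\varphi_0(m-1)=\Delta$.
\end{enumerate}
In case $(3)$, the insertion of $m$ in front of the $j$-th entry of $w$ arises twice. It comes from $u=e_1e_0^{m-1}$ in the slot just before the $j$-th letter $e_1$, and from $u=e_0^{m-1}e_1$ in the slot just after it. The insertion of $m$ at the end of $w$ arises once. So the number of terms of type $(3)$ is odd precisely when $w'=w\,e_1e_0^{m-1}$.
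\end{proof}

\begin{cor}\label{corleading}
If $\bk$ is special, then $2^{-\Phi_0(\bk)}\Theta_{\bm}(1)[\bk]$ lies in $\Z_2$, and it is a unit if and only if $\bm=\bk$.
\end{cor}

\begin{proof}
Integrality is $(\ref{monomial})$. Apply $(\ref{compose})$ to the last operator $\Theta_{m_s}$. By $(\ref{monomial})$ and proposition \ref{leading}, a term can have valuation $\Phi_0(\bk)$ only if $m_s$ is the last entry of $\bk$ and $w$ is obtained by deleting that entry. This word $w$ is special or empty, and we conclude by induction on $s$.
\end{proof}

\section{Proof of the main theorem}

\subsection{The linear forms $\Xi_{\bh}$}
Consider the operators
$$\gamma^+=\tfrac12(\gamma+\iota\gamma\iota)=\sum_{m\text{ even}}\gamma_m\ ,\qquad \gamma^-=\tfrac12(\gamma-\iota\gamma\iota)=\sum_{m\text{ odd}}\gamma_m\ .$$

\begin{defn}
For Hoffman indices $\bh$, define $\Xi_{\bh}\in M$ by $\Xi_\emptyset=1$ and
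$$\Xi_{(\bh,2)}=\big(\gamma^+-5^{|\bh|}\big)\,\Xi_{\bh}\ ,\qquad \Xi_{(\bh,3)}=2\gamma^-\,\Xi_{\bh}\ .$$
\end{defn}

Recall that $\gamma_0=5^n$ in degree $n$ and that $\gamma_1=0$. By induction, $\Xi_{\bh}$ has terms only in the degrees $|\bh|,|\bh|+2,|\bh|+4,\ldots$. Lemma \ref{form} therefore applies to it. For every Hoffman index $\bg$ of the same weight as $\bk$, equation $(\ref{expansion})$ gives
\begin{equation}\label{system}
\Xi_{\bg}[\bk]=\sum_{\bh}\Xi_{\bg}[\bh]\;c(\bk,\bh)\ .
\end{equation}

\begin{defn}
A \emph{walk} on $\bg=(g_1,\ldots,g_d)$ is a sequence $P=(n_1,\ldots,n_d)$ of integers $n_i\in\{0,2,3,4,\ldots\}$, with $n_i\equiv g_i\pmod2$, whose \emph{heights}
$$z_i=\tfrac12\sum_{j\leq i}(n_j-g_j)\qquad(0\leq i\leq d)$$
are non-negative and satisfy $z_d=0$. Its \emph{type} $\bm(P)$ is the sequence of its non-zero terms, which has exactly $\ell(\bg)$ odd entries. Its \emph{multiplicity} is
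$$b(P)=\prod_{n_i\neq0}\binom{z_i}{z_{i-1}}\ .$$
\end{defn}

\begin{lem}\label{walks}
The part of $\Xi_{\bg}$ of degree $|\bg|$ is $\sum_P\eta_P\,b(P)\,\Theta_{\bm(P)}(1)$, where $P$ runs over the walks on $\bg$ and $\eta_P\in\Z_2^\times$.
\end{lem}

\begin{proof}
Expand each of the $d$ operators which define $\Xi_{\bg}$ into homogeneous components, and let $n_i$ be the degree of the component chosen at step $i$. If $n_i=0$, then $g_i=2$, the height drops by one, and the component acts as the scalar
$$5^{g_1+\cdots+g_{i-1}}\big(25^{z_{i-1}}-1\big)\ .$$
This is zero if $z_{i-1}=0$, so only walks contribute in degree $|\bg|$. Otherwise it has valuation $3+v(z_{i-1})$. If $n_i\neq0$, the component is $2^{\epsilon(n_i)}\gamma_{n_i}$, and the height rises by $j_i=\lfloor n_i/2\rfloor-1\geq0$.

A walk begins and ends at height $0$. So for each $z\geq1$, the number of drops from $z$ to $z-1$ equals the number of steps with $z_{i-1}<z\leq z_i$. The product of all the scalars therefore has valuation
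$$\sum_{n_i\neq0}\Big(\epsilon(n_i)+3j_i+v\big(z_i!/z_{i-1}!\big)\Big)\ .$$
For $n_i\neq0$ we have $n_i-2=2j_i+\epsilon(n_i)$, and hence $v(q_{n_i})=\epsilon(n_i)+3j_i+v(j_i!)$. The displayed sum is thus $v(b(P))+\sum_{n_i\neq0}v(q_{n_i})$, which proves the lemma.
\end{proof}

Together with $(\ref{monomial})$, the lemma shows that whenever $|\bg|=|\bk|$,
\begin{equation}\label{Xibound}
v\big(\Xi_{\bg}[\bk]\big)\geq\Phi_\theta(\bk)-\theta\,\ell(\bg)\qquad\text{and}\qquad v\big(\Xi_{\bg}[\bk]\big)\geq\mu\big(|\bk|,d(\bk)\big)\ .
\end{equation}

\subsection{Invertibility}
Fix a weight $N\geq2$. All matrices below have their rows and columns indexed by the Hoffman indices of weight $N$.

\begin{prop}\label{invertible}
For every system of choices in $(\ref{flat})$, the matrix
$$A^\flat=\big(2^{-\Phi_0(\bh^\flat)}\,\Xi_{\bg}[\bh^\flat]\big)_{\bg,\bh}$$
has entries in $\Z_2$ and is invertible over $\Z_2$.
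\end{prop}

\begin{proof}
By lemma \ref{walks} and corollary \ref{corleading}, the entry $(\bg,\bh)$ lies in $\Z_2$. Modulo $2$, it is the sum of the multiplicities of the walks on $\bg$ of type $\bh^\flat$.

For an index $\bk$, let $a_i(\bk)$ be the sum of the entries which precede its $i$-th odd entry. Then $a_i(\bh^\flat)=a_i(\bh)$, and a Hoffman index of weight $N$ is determined by its numbers $a_i$. Suppose that there is a walk on $\bg$ of type $\bh^\flat$. Then $\ell(\bg)=\ell(\bh)$, and $a_i(\bh)-a_i(\bg)$ is twice the height just before the $i$-th odd step. Hence $a_i(\bg)\leq a_i(\bh)$ for all $i$. If we order the indices by the value of $\sum_ia_i$, the matrix $A^\flat$ is therefore triangular modulo $2$.

Now let $\bg=\bh$. The height before each odd step is $0$, and a step $2$ does not change the height, so every walk has multiplicity $1$. The first $t_0$ steps equal $2$. The $i$-th odd step rises to height $p_i-1$. It is followed by $p_i-1$ steps $0$ and $t_i-p_i$ steps $2$, in any order. The number of walks is thus
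$$\prod_{i=1}^{\ell}\binom{t_i-1}{p_i-1}\ .$$
This is odd by Lucas's theorem, because $p_i$ is a power of two which divides $t_i$.
\end{proof}

\subsection{Proof of theorems \ref{main} and \ref{bases}}
For a Hoffman index we have $\Phi_\theta(\bh)=\theta\,\ell(\bh)$. Taking all $p_i=1$ in proposition \ref{invertible} shows that $A=(\Xi_{\bg}[\bh])_{\bg,\bh}$ is invertible over $\Z_2$. By $(\ref{system})$,
\begin{equation}\label{solve}
c(\bk,\bh)=\sum_{\bg}(A^{-1})_{\bh,\bg}\;\Xi_{\bg}[\bk]\ .
\end{equation}

The matrices $B$ over $\Q_2$ which satisfy $v(B_{\bg,\bh})\geq\theta(\ell(\bh)-\ell(\bg))$ for all $\bg,\bh$ form a $\Z_2$-algebra. It contains $A$ by $(\ref{Xibound})$. It also contains $A^{-1}$, which lies in $\Z_2[A]$ by the Cayley--Hamilton theorem. Each term of $(\ref{solve})$ therefore has valuation at least
$$\theta\big(\ell(\bg)-\ell(\bh)\big)+\Phi_\theta(\bk)-\theta\,\ell(\bg)=\Phi_\theta(\bk)-\theta\,\ell(\bh)\ .$$
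This proves theorem \ref{main}.

In particular, the $\zetam(\bh)$ are a basis of the $\Z_{(2)}$-module spanned by all $\zetam(\bk)$. By $(\ref{solve})$, the matrix which expresses the elements $2^{-\Phi_0(\bh^\flat)}\zetam(\bh^\flat)$ in this basis is $A^{-1}A^\flat$. It is rational and invertible over $\Z_2$, hence invertible over $\Z_{(2)}$. This proves theorem \ref{bases}.

\begin{proof}[Proof of corollary \ref{maincor}]
Part $(1)$ combines the cases $\theta=0$ and $\theta=1$ of theorem \ref{main}. For $(2)$, the inequality $\lfloor\log_2a\rfloor\leq a/2$ gives $\varphi_{1/2}(a)\geq(a-1)/2$. A subdivision of $\bk$ has at most $d(\bk)$ summands, with total $N-d(\bk)$. Hence $\Phi_{1/2}(\bk)\geq N/2-d(\bk)$. Since $\ell(\bh)=N-2d(\bh)$, the cases $\theta=0$ and $\theta=\frac12$ give $(2)$.
\end{proof}

\section{Optimality}

The lower bound in theorem \ref{sharp} $(1)$ follows from $(\ref{solve})$ and $(\ref{Xibound})$. The lower bound in theorem \ref{sharp} $(2)$ is a case of corollary \ref{maincor} $(1)$. We now prove the opposite inequalities.

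\subsection{Derivations}
For odd $m\geq3$, compose the infinitesimal coaction $D_m$ of \cite[\S3.1]{Br} with a linear form which takes the value $1$ on the class of $\zetam(m)$. This defines a derivation $\partial_m$ of $\Ho$. Let $F_\ell$ be the span of the Hoffman elements of level at most $\ell$. We use the following results of \cite{Br}.
\begin{itemize}
\item[(B1)] $\partial_m\zetam(n)$ is $1$ if $n=m$, and $0$ otherwise (Lemma 3.2).
\item[(B2)] $\partial_mF_\ell\subseteq F_{\ell-1}$. For $\ell\geq1$, the induced maps $\gr^F_\ell\Ho\to\gr^F_{\ell-1}\Ho$ have no non-zero common kernel (Lemma 5.5 and Theorem 7.3).
\item[(B3)] In the Hoffman basis, the matrix of the map induced by $\partial_m$ has entries of valuation at least $-\nu(m)$.
\end{itemize}
Indeed, let $m=2n+1$. By Lemma 3.8, Theorem 4.3 and the proof of Lemma 5.6 of \cite{Br}, the entries in (B3) are integer combinations of $2$ and of Zagier's coefficients
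$$2\Big(\tbinom{2n}{2a+2}-(1-2^{-2n})\tbinom{2n}{2b+1}\Big)\ ,\qquad a+b+1=n\ .$$
Since $\binom{2n}{2b+1}=\frac{2n}{2b+1}\binom{2n-1}{2b}$, these have valuation at least $1-2n+v(2n)=-\nu(m)$.

We also need Euler's formula, in its motivic form \cite[Lemmas 3.2 and 3.4]{Br}:
\begin{equation}\label{euler}
\zetam(2n)=2^{2n-1}(2n+1)\,|B_{2n}|\;\zetam(2^{\{n\}})\ .
\end{equation}
By the von Staudt--Clausen theorem, it gives $v(\zetam(2n))=2n-2=\nu(2n)$.

\begin{lem}\label{product}
Let $m_1,\ldots,m_s\geq3$ be odd, and let $j_m$ be the number of $i$ with $m_i=m$. Let $E\in F_0$ be non-zero and homogeneous, and put $\xi=E\prod_m\zetam(m^{\{j_m\}})$. Then some Hoffman coefficient of $\xi$ of level $s$ has valuation at most $v(E)+\sum_i\nu(m_i)$.
\end{lem}

\begin{proof}
The stuffle product holds in $\Ho$ \cite{So}. By Newton's identities, $\zetam(m^{\{j\}})$ is $\zetam(m)^j/j!$ plus a polynomial of degree less than $j$ in single zeta values. By (B1), any product of $s+1$ of the derivations kills $\xi$, while $\partial_{m_1}\cdots\partial_{m_s}\xi=E$. The first fact and (B2) imply that $\xi\in F_s$. The second fact and (B3) then give the bound.
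\end{proof}

\subsection{Proof of theorem \ref{sharp}}
$(1)$ Among the decompositions of $N$ which attain $\mu(N,d)$, take one with the fewest even parts. It cannot have two even parts $a,b$ with $a+b\geq6$, because
$$\nu(3)+\nu(a+b-3)<a+b-4=\nu(a)+\nu(b)\ .$$
Nor can it have three parts $2$, which could be replaced by two parts $3$. So it has no even part, or a single even part $2n$, or exactly the even parts $2,2$. Accordingly, let $E$ be $1$, $\zetam(2n)$ or $\zetam(2,2)$. In each case $v(E)$ is the sum of the values of $\nu$ on the even parts.

Apply lemma \ref{product} to $E$ and the odd parts. We obtain an element $\xi$ with $v(\xi)\leq\mu(N,d)$. By the shuffle product, $\xi$ is an integer combination of elements $\zetam(\bk)$ of weight $N$ and depth at most $d$. One of these must satisfy $v(\zetam(\bk))\leq\mu(N,d)$.

$(2)$ By the formula for $D_3$ in \cite[\S3.1]{Br}, the operator $\partial_3$ acts on an iterated integral $\Imot(a_0;a_1,\ldots,a_N;a_{N+1})$ by a sum over the blocks of five consecutive symbols. For each block, one deletes the three inner symbols and multiplies by the ratio of the iterated integral of the block to $\zetam(3)$. These ratios are integers, and the non-zero terms arising from a Hoffman index are again Hoffman indices \cite[proof of Lemma 5.3]{Br}. Hence $v(\partial_3\xi)\geq v(\xi)$ for all $\xi\in\Ho$.

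Let $a\geq1$ and $b\geq4$. The index $(2^{\{a\}},b)$ corresponds to the sequence $0\,(10)^a\,1\,0^{b-1}\,1$. The block $10100$ occurs in it once, and $\Imot(1;0,1,0;0)=2\zetam(3)$. Every other block has equal end symbols or has inner symbols $000$, and contributes zero. Therefore
$$\partial_3\,\zetam(2^{\{a\}},b)=2\,\zetam(2^{\{a-1\}},b-1)\ .$$
Applying this $n$ times gives $\partial_3^n\zetam(2^{\{n\}},k)=2^n\zetam(2^j+1)$. By part $(1)$ with $d=1$,
$$v\big(\zetam(2^{\{n\}},k)\big)\leq n+\nu(2^j+1)=k-2-j\ .$$
This completes the proof. \qed

\section{Remarks}

Corollary \ref{maincor} $(2)$ is sharp for every value $n\geq1$ of $d(\bh)-d(\bk)$. Indeed, by lemma \ref{product}, $\zetam(5^{\{n\}})$ has a coefficient of valuation at most $n$ on a Hoffman index of level $n$, and such an index has depth $2n$. The identity $\zetam(4)=\frac43\zetam(2,2)$ shows that theorem \ref{main} fails for $\theta>1$.

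The Hoffman basis has no such integrality property at any odd prime $p$. By $(\ref{euler})$ and the von Staudt--Clausen theorem, $p$ divides the denominator of the only non-zero coefficient of $\zetam(2p-2)$.

Lemma \ref{form} and proposition \ref{invertible} do not depend on Brown's theorem or on Zagier's formula. They imply the linear independence of the $\zetam(\bh)$ directly.

Theorem \ref{sharp} is exact as a statement about weight and depth, and about the contribution of a single entry. We do not obtain a formula for $v(\zetam(\bk))$ for every individual index. It can exceed $\Phi_0(\bk)$: in $(\ref{zeta7})$ it is $4$, whereas $\Phi_0(7)=3$.

\begin{thebibliography}{99}

\bibitem{Br} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976. Numbering as in arXiv:1102.1312.

\bibitem{De} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\Q$, MSRI Publ. 16, Springer, 1989, 79--297.

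\bibitem{DG} P. Deligne, A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 1--56.

\bibitem{Hi} M. Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem{HMSW} M. Hirose, T. Maesaka, S. Seki, T. Watanabe, \emph{The $\Z$-module of multiple zeta values is generated by ones for indices without ones}, arXiv:2505.07221.

\bibitem{HS} M. Hirose, N. Sato, \emph{The motivic Galois group of mixed Tate motives over $\Z[1/2]$ and its fundamental group}, arXiv:2007.04288.

\bibitem{Ho} M. E. Hoffman, \emph{The algebra of multiple harmonic series}, J. Algebra 194 (1997), 477--495.

\bibitem{I1} Y. Ihara, \emph{Braids, Galois groups, and some arithmetic functions}, Proc. ICM (Kyoto, 1990), 99--120.

\bibitem{I2} Y. Ihara, \emph{Some arithmetic aspects of Galois actions in the pro-$p$ fundamental group of $\Pro^1-\{0,1,\infty\}$}, Proc. Sympos. Pure Math. 70 (2002), 247--273.

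\bibitem{Ma} T. Machide, \emph{Computations about formal multiple zeta spaces defined by binary extended double shuffle relations}, arXiv:2205.13751.

\bibitem{Sh} R. Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. 70 (2002), 275--284.

\bibitem{So} I. Soud\`eres, \emph{Motivic double shuffle}, Int. J. Number Theory 6 (2010), 339--370.

\bibitem{Za} D. Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\ldots,2,3,2,\ldots,2)$}, Ann. of Math. 175 (2012), 977--1000.

\end{thebibliography}

\end{document}
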